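\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}

\title{Modulus of continuity of conditionally sub-Gaussian series,\\
a proof without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of
Bierm\'e and Lacaux on the anisotropic modulus of continuity of conditionally
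sub-Gaussian series. For each partial sum, the best constant in the modulus is
finite by the Cauchy--Schwarz inequality. A single approximation on a grid
bounds this constant by half of itself plus a random variable common to all the
partial sums. Applied to the remainders, the same estimate yields the rate of
uniform convergence of the series. Neither the symmetry of the sub-Gaussian
variables nor the quasi-triangle inequality is needed.

\medskip
\noindent\emph{Keywords:} absorption argument; H\"older regularity; random
series; sub-Gaussian
\end{abstract}

\section{Introduction}

Many models of rough random fields can be expanded in series, and their sample
paths are often best studied through these expansions. Sub-Gaussian variables
were introduced for this purpose by Kahane \cite{Kahane}, in the setting of
random Fourier series. Symmetric stable fields have heavy tails, but their
LePage series become Gaussian after conditioning. This was exploited by Marcus
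and Pisier \cite{MP} and by K\^ono and Maejima \cite{KM}, and later for
(multi)operator scaling fields in \cite{BL09,BLS11}.

Bierm\'e and Lacaux \cite{BL15} gathered such examples in the model
\[
S(x)=\sum_{n=1}^{+\infty}W_n(x)g_n,\qquad x\in K_d\subset\dR^d,
\]
where the $g_n$ are independent sub-Gaussian variables and the sequence of
random fields $(W_n)_{n\ge1}$ is independent of them. Let $s(x,y)$ be the
$\ell^2$ distance between $(W_n(x))_{n\ge1}$ and $(W_n(y))_{n\ge1}$, and let
$\rho$ be a quasi-metric. Their main theorem, Theorem~3.1 of \cite{BL15},
states that if $s\le C\rho^\beta|\log\rho|^\eta$ near a point, then near this
point the partial sums $S_N$ converge uniformly and all have the modulus of
continuity $\rho^\beta|\log\rho|^{\eta+1/2}$, with a common constant. Their
Theorem~3.3 adds a rate of convergence.

The proof in \cite{BL15} builds nested dyadic nets adapted to $\rho$, counts the
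close pairs in each net, and joins two points by a chain, which has to be kept
inside a random ball. Moduli of this type can also be reached through Dudley's
entropy bound (see \cite{Dudley} and Chapter~11 of \cite{LT}) or the lemma of
Garsia, Rodemich and Rumsey \cite{GRR}. Both are proved by summing increments
along a sequence of scales. Recent work relies on chaining as well: Cox and van
Winden \cite{CvW} use it to reduce a generalized H\"older seminorm to a countable
supremum, and Mies \cite{Mies} to bound the Orlicz modulus of a process with
sub-Gaussian increments.

In this paper, we prove the theorems of Bierm\'e and Lacaux without any chain.
Let $M_N$ be the best constant for which $S_N$ has a modulus of the form
$s\sqrt{\log(1/s)}$. Since $S_N$ is a finite sum, it is Lipschitz for $s$, so
that $M_N$ is finite. Given $x$ and $y$, we move both points, once, to a grid
whose mesh is a power of $s(x,y)$. The increment between the two grid points is
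controlled by a union bound, and the two displacements are controlled by $M_N$
itself. This gives
\begin{equation}\label{idea}
M_N\le\tfrac12M_N+c\,\xi,
\end{equation}
with $\xi$ a random variable which does not depend on $N$. Hence
$M_N\le2c\,\xi$. The function $\rho$ appears only afterwards, when the assumed
bound on $s$ is inserted. The only probabilistic tools are Doob's maximal
inequality and, for the rate of convergence, the Borel--Cantelli lemma.

The devices behind \eqref{idea} are classical. Absorbing the error made on a net
is the usual way to bound the norm of a matrix (see Lemma~4.4.1 of
\cite{Vershynin}), and the absorption of H\"older seminorms is common in
Schauder theory (see, e.g., \cite{Simon}). The splitting of an increment into
three terms is the one-step discretization of Proposition~5.17 in
\cite{Wainwright}. From \cite{BL15} we keep the normalization of the increments
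by $s$ in the union bound, the use of equicontinuity to obtain uniform
convergence, and the summation over $N$ for the remainders. Our contribution is
the observation that, for a series, absorption can be carried out on the partial
sums and then replaces the whole multiscale construction, with no loss in the
logarithmic exponent. We do not know of an earlier proof along these lines.

The paper is arranged as follows. Section~\ref{Prel} contains a maximal
inequality, the assumption on the series and the regularity classes.
Section~\ref{Main} states the results on the modulus of continuity and on the
rate of convergence. Complete proofs are given in the Appendix. The applications
to shot noise series and stable fields developed in \cite{BL15} are not
revisited.

\section{Preliminaries}\label{Prel}

\subsection{Sub-Gaussian sums}

\begin{defi}
A complex random variable $g$ is called sub-Gaussian with parameter $1$ when
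\begin{equation}\label{SG}
\dE\bigl(\e^{\Re(\bar zg)}\bigr)\le\e^{|z|^2/2}\qquad\text{for all }z\in\dC.
\end{equation}
\end{defi}

We need the following standard maximal form of the Chernoff bound.

\begin{prop}\label{Max}
Let $g_1,g_2,\dots$ be independent and satisfy \eqref{SG}, and let
$a=(a_n)_{n\ge1}\in\ell^2$. Then $\sum a_ng_n$ converges almost surely and, for
every $t>0$,
\[
\dP\Bigl(\sup_{N\ge1}\Bigl|\sum_{n=1}^Na_ng_n\Bigr|>t\|a\|_{\ell^2}\Bigr)
\le4\e^{-t^2/4}.
\]
\end{prop}

\begin{proof} See Appendix~\ref{Max-A}. \end{proof}

\subsection{Conditionally sub-Gaussian series}

Throughout, $K_d\subset\dR^d$ is a product of $d$ compact intervals, possibly
degenerate.

\begin{hyp}\label{H1}
The variables $g_n$, $n\ge1$, are independent and satisfy \eqref{SG}. The
sequence $(W_n)_{n\ge1}$ consists of complex random fields on $K_d$ and is
independent of $(g_n)_{n\ge1}$. For each $x\in K_d$, the sum
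$\sum_n|W_n(x)|^2$ is almost surely finite.
\end{hyp}

For $N\ge0$ and $x,y\in K_d$, we write
\[
S_N(x)=\sum_{n=1}^NW_n(x)g_n,\qquad
s(x,y)=\Bigl(\sum_{n=1}^{+\infty}|W_n(x)-W_n(y)|^2\Bigr)^{1/2}.
\]
The function $s$ takes values in $[0,+\infty]$, is symmetric and satisfies the
triangle inequality. We let $S(x)$ be the limit of $S_N(x)$ when it exists, and
$0$ otherwise. By Proposition~\ref{Max} and Fubini's theorem, for each fixed $x$
the limit exists almost surely.

\subsection{Anisotropic regularity}

Let $\|\cdot\|$ be the Euclidean norm. Regularity is measured by a continuous
function $\rho:\dR^d\times\dR^d\to[0,+\infty)$, which vanishes exactly on the
diagonal and is such that, for some $H\in(0,1]$ and $c_\rho>0$,
\begin{equation}\label{rho}
\rho(x,y)\le c_\rho\|x-y\|^H\qquad\text{whenever }\|x-y\|\le1.
\end{equation}
Since $\rho$ is bounded on $K_d\times K_d$, we may enlarge $c_\rho$ so that
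\eqref{rho} holds for all $x,y\in K_d$. Given $x_0\in K_d$ and $\gamma>0$, we set
\[
D_\gamma=\{x\in K_d:\|x-x_0\|\le\gamma\}.
\]
For $\beta\in(0,1]$ and $\eta\in\dR$, we also set
$F_{\beta,\eta}(t)=t^\beta[\log(1+1/t)]^\eta$ for $t>0$. All the moduli in this
paper are given the value $0$ at $0$.

\begin{defi}[see \cite{BL15}]
A function $f$ is in $\cH_{\rho,K_d}(x_0,\beta,\eta)$ if, for some
$\gamma\in(0,1)$ and some finite $C$,
\[
|f(x)-f(y)|\le C\rho(x,y)^\beta|\log\rho(x,y)|^\eta,\qquad x,y\in D_\gamma.
\]
It is in $\cH_\rho(D,\beta,\eta)$, where $D\subset K_d$, if
$|f(x)-f(y)|\le CF_{\beta,\eta}(\rho(x,y))$ for some finite $C$ and all
$x,y\in D$.
\end{defi}

The two normalizations of the logarithm are equivalent at small distances, since
\begin{equation}\label{logs}
|\log t|\le\log(1+1/t)\le2|\log t|,\qquad 0<t\le1/2.
\end{equation}

\begin{rem}
In \cite{BL15}, the $g_n$ are moreover symmetric, the $W_n$ are continuous, and
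$\rho$ is symmetric, satisfies a quasi-triangle inequality and is bounded from
below by a multiple of a power of $\|x-y\|$. Our setting therefore contains the
one of \cite{BL15}.
\end{rem}

\section{Main results on conditionally sub-Gaussian series}\label{Main}

\subsection{Local modulus of continuity}

We fix $x_0\in K_d$ and make the same local assumption as in \cite{BL15}.

\begin{hyp}\label{H2}
There are random variables $\gamma>0$, $\beta\in(0,1]$, $\eta\in\dR$ and
$C\in(0,+\infty)$ such that, on an event $\Omega'$ of probability one,
\[
s(x,y)\le C\rho(x,y)^\beta|\log\rho(x,y)|^\eta,\qquad x,y\in D_\gamma.
\]
\end{hyp}

The main result is Theorem~3.1 of \cite{BL15}, which reads as follows.

\begin{theorem}\label{T1}
Under Assumptions~\ref{H1} and~\ref{H2}, almost surely one can find
$\gamma^*\in(0,\gamma)$ and $C^*\in(0,+\infty)$ such that
\[
\sup_{N\ge0}|S_N(x)-S_N(y)|\le C^*\rho(x,y)^\beta|\log\rho(x,y)|^{\eta+1/2},
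\qquad x,y\in D_{\gamma^*},
\]
and such that $S_N\to S$ uniformly on $D_{\gamma^*}$. Consequently, almost
surely $S\in\cH_{\rho,K_d}(x_0,\beta,\eta+1/2)$ and $S$ is continuous at $x_0$.
\end{theorem}

\begin{proof} See Appendix~\ref{Mod-A}. \end{proof}

We obtain it from the next estimate, in which $\rho$ does not appear. Let
$c_0=(1+\sqrt d\operatorname{diam}K_d)^d$.

\begin{prop}\label{Key}
Under Assumption~\ref{H1}, there is a random variable $\xi\ge0$ with
\begin{equation}\label{tail}
\dP(\xi>\lambda)\le c_0^2\,\e^{-\lambda^2/8},\qquad\lambda\ge4\sqrt{d+1},
\end{equation}
and an event $\Omega_0\subset\{\xi<+\infty\}$ of probability one, on which the
following holds for all $\gamma,L>0$ and $\theta\in(0,1]$. If
$s(x,y)\le L\|x-y\|^\theta$ for all $x,y\in D_\gamma$, then $S_N\to S$ uniformly
on $D_\gamma$ and
\begin{equation}\label{key}
\sup_{N\ge0}|S_N(x)-S_N(y)|\le\frac{6\xi}{\sqrt\theta}\,
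s(x,y)\sqrt{\log\Bigl(\e+\frac{L}{s(x,y)}\Bigr)},\qquad x,y\in D_\gamma.
\end{equation}
\end{prop}

\begin{proof} See Appendix~\ref{Mod-A}. \end{proof}

\begin{rem}
For a Gaussian field, the modulus in \eqref{key} is the one given by Dudley's
theorem \cite{Dudley} when the covering numbers grow polynomially. Note that
$\xi$ and $\Omega_0$ do not depend on $\gamma$, $L$ and $\theta$. These
parameters may thus be random, and need not be independent of $(g_n)_{n\ge1}$.
\end{rem}

Corollary~3.2 of \cite{BL15} is recovered as well. On a large set $|\log\rho|$
may vanish, so the bound is written with $\log(1+1/\rho)$, as in the definition
of the uniform class.

\begin{cor}\label{C1}
Let Assumption~\ref{H1} hold, together with one of the following conditions.
\begin{enumerate}
\item $D=K_d$ and Assumption~\ref{H2} holds at every point of $K_d$, with
$\Omega'$, $\beta$, $\eta$ and $\rho$ independent of the point.
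\item $D=D_\gamma$ and Assumption~\ref{H2} holds at $x_0$.
\end{enumerate}
Then, almost surely, $S_N\to S$ uniformly on $D$ and there is a finite $C^*$
with
\[
\sup_{N\ge0}|S_N(x)-S_N(y)|\le C^*F_{\beta,\eta+1/2}(\rho(x,y)),\qquad x,y\in D.
\]
In particular, $S\in\cH_\rho(D,\beta,\eta+1/2)$ almost surely.
\end{cor}

\begin{proof} See Appendix~\ref{Mod-A}. \end{proof}

\subsection{Rate of uniform convergence}

We now turn to the remainders $R_N=S-S_N$, whose increments are governed by
\[
r_N(x,y)=\Bigl(\sum_{n=N+1}^{+\infty}|W_n(x)-W_n(y)|^2\Bigr)^{1/2}.
\]

\begin{hyp}\label{H3}
There are random variables $\gamma>0$, $\beta\in(0,1]$, $\eta\in\dR$ and
$b(N)\in(0,+\infty)$, $N\ge0$, such that, on an event $\Omega'$ of probability
one,
\[
r_N(x,y)\le b(N)\rho(x,y)^\beta|\log\rho(x,y)|^\eta,
\qquad N\ge0,\quad x,y\in D_\gamma.
\]
\end{hyp}

The next two statements are Theorem~3.3 and Corollary~3.4 of \cite{BL15}.

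\begin{theorem}\label{T2}
Let Assumptions~\ref{H1} and~\ref{H3} hold.
\begin{enumerate}
\item Almost surely, one can find $\gamma^*\in(0,\gamma)$ and a finite $C^*$
such that, for $N\ge0$ and $x,y\in D_{\gamma^*}$,
\[
|R_N(x)-R_N(y)|\le C^*b(N)\sqrt{\log(N+2)}\,
\rho(x,y)^\beta|\log\rho(x,y)|^{\eta+1/2}.
\]
\item Suppose in addition that, almost surely,
\begin{equation}\label{point}
|R_N(x_0)|\le b(N)\sqrt{\log(N+2)},\qquad N\ge0.
\end{equation}
Then, almost surely,
\[
\sup_{N\ge0}\ \sup_{x\in D_{\gamma^*}}
\frac{|R_N(x)|}{b(N)\sqrt{\log(N+2)}}<+\infty.
\]
\end{enumerate}
\end{theorem}

\begin{proof} See Appendix~\ref{Rate-A}. \end{proof}

\begin{cor}\label{C2}
Let Assumption~\ref{H1} hold. Suppose either that $D=K_d$ and
Assumption~\ref{H3} holds at every point of $K_d$, with $\Omega'$, $\beta$,
$\eta$, $\rho$ and $(b(N))_{N\ge0}$ independent of the point, or that
$D=D_\gamma$ and Assumption~\ref{H3} holds at $x_0$. Then both assertions of
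Theorem~\ref{T2} hold with $D$ in place of $D_{\gamma^*}$ and $\log(1+1/\rho)$
in place of $|\log\rho|$. In the first case, \eqref{point} is required at one
point of $K_d$ only.
\end{cor}

\begin{proof} See Appendix~\ref{Rate-A}. \end{proof}

\appendix

\section{Proof of Proposition~\ref{Max}}\label{Max-A}

We may assume that $\|a\|_{\ell^2}=1$. Set $Z_N=\sum_{n\le N}a_ng_n$. By
\eqref{SG} and Jensen's inequality, $\Re(\bar z\,\dE g_n)\le|z|^2/2$ for all
$z$, so each $g_n$ is centered. Hence, for $|\zeta|=1$ and $\lambda>0$, the
sequence $Y_N=\exp(\lambda\Re(\bar\zeta Z_N))$ is a positive submartingale, and
$\dE Y_N\le\e^{\lambda^2/2}$ by \eqref{SG} and independence. Doob's inequality
$\dP(\sup_NY_N>u)\le u^{-1}\sup_N\dE Y_N$, with $u=\e^{\lambda^2}$, gives
\[
\dP\Bigl(\sup_N\Re(\bar\zeta Z_N)>\lambda\Bigr)\le\e^{-\lambda^2/2}.
\]
If $|Z_N|>t$, then $\Re(\bar\zeta Z_N)>t/\sqrt2$ for some
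$\zeta\in\{\pm1,\pm\mathrm i\}$, and the maximal inequality follows. Applied to
$(a_n\mathbf 1_{n>N})_{n\ge1}$, it shows that $\sup_{P>N}|Z_P-Z_N|\to0$ in
probability. Thus $(Z_N)$ is almost surely a Cauchy sequence. \qed

\section{Proofs of the main results}

\subsection{Local modulus of continuity}\label{Mod-A}

\begin{proof}[Proof of Proposition~\ref{Key}]
\emph{First step: a union bound.} For $k\ge1$, the grid
\[
G_k=K_d\cap\bigl(x_0+d^{-1/2}\e^{-k}\dZ^d\bigr)
\]
has at most $c_0\e^{dk}$ points. Rounding each coordinate of $x-x_0$ toward zero
defines a point $\pi_k(x)\in G_k$ with $\|x-\pi_k(x)\|\le\e^{-k}$, and $\pi_k$
maps every $D_\gamma$ into itself. Let
\[
\xi=\sup\Bigl\{\frac{|S_N(u)-S_N(v)|}{\sqrt k\,s(u,v)}:\
N\ge0,\ k\ge1,\ u,v\in G_k,\ 0<s(u,v)<+\infty\Bigr\},
\]
with $\sup\emptyset=0$. We condition on $(W_n)_{n\ge1}$ and apply
Proposition~\ref{Max} to each pair of each grid. For $\lambda^2\ge16(d+1)$, we
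have $\lambda^2k/4\ge2(d+1)k+\lambda^2/8$, so that
\[
\dP(\xi>\lambda)\le\sum_{k\ge1}4c_0^2\,\e^{2dk-\lambda^2k/4}
\le4c_0^2\,\e^{-\lambda^2/8}\sum_{k\ge1}\e^{-2k}\le c_0^2\,\e^{-\lambda^2/8}.
\]
This is \eqref{tail}. Let $\Omega_0$ be the event on which $\xi$ is finite and
$S_N(u)$ converges for every $u$ in the countable set $\bigcup_kG_k$. Then
$\dP(\Omega_0)=1$. From now on we fix an outcome in $\Omega_0$, and
$\gamma,L,\theta$ as in the statement.

\medskip
\emph{Second step: absorption.} Put $\Lambda(t)=\log(\e+L/t)\ge1$ and
$\varphi(t)=t\sqrt{\Lambda(t)}$. The function $\varphi$ is increasing, because
$(t\Lambda(t))'=\Lambda(t)-L/(\e t+L)>0$. Since $\log8<3$,
\[
\Lambda(t/8)\le4\Lambda(t)\qquad\text{and}\qquad\varphi(t/8)\le\varphi(t)/4.
\]
Fix $N$, and let $M$ be the smallest nonnegative constant such that
\[
|S_N(x)-S_N(y)|\le M\varphi(s(x,y)),\qquad x,y\in D_\gamma.
\]
It is finite: $\varphi(t)\ge t$ and, by the Cauchy--Schwarz inequality,
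$|S_N(x)-S_N(y)|\le s(x,y)(\sum_{n\le N}|g_n|^2)^{1/2}$.

Take $x,y\in D_\gamma$ with $t=s(x,y)>0$, and choose
$k=\lceil\Lambda(t/8)/\theta\rceil$. Then
\[
L\e^{-\theta k}\le t/8\qquad\text{and}\qquad1\le k\le5\Lambda(t)/\theta.
\]
The points $u=\pi_k(x)$ and $v=\pi_k(y)$ of $G_k\cap D_\gamma$ therefore satisfy
$s(x,u)\le t/8$ and $s(y,v)\le t/8$, whence $s(u,v)\le5t/4$. Using $M$ for the
pairs $(x,u)$ and $(y,v)$, and $\xi$ for the pair $(u,v)$, we get
\[
|S_N(x)-S_N(y)|\le2M\varphi(t/8)+\xi\sqrt k\,\frac{5t}4
\le\Bigl(\frac M2+\frac{3\xi}{\sqrt\theta}\Bigr)\varphi(t).
\]
Increments with $s(x,y)=0$ vanish, so the minimality of $M$ gives
$M\le M/2+3\xi/\sqrt\theta$. As $M$ is finite, $M\le6\xi/\sqrt\theta$. This
bound does not depend on $N$, which proves \eqref{key}.

\medskip
\emph{Third step: uniform convergence.} By \eqref{key} applied to $x$ and
$\pi_k(x)$,
\[
\sup_{x\in D_\gamma}|S_P(x)-S_N(x)|\le
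\frac{12\xi}{\sqrt\theta}\,\varphi(L\e^{-\theta k})
+\max_{u\in G_k}|S_P(u)-S_N(u)|.
\]
Letting $N,P\to+\infty$ and then $k\to+\infty$, we see that $(S_N)$ is uniformly
Cauchy on $D_\gamma$.
\end{proof}

It remains to insert the bound on $s$ in \eqref{key}.

\begin{lemma}\label{Sub}
On $\Omega_0$, the following holds for all $\gamma,b>0$, $\beta\in(0,1]$ and
$\eta\in\dR$. If $s\le bF_{\beta,\eta}(\rho)$ on $D_\gamma\times D_\gamma$, then
$S_N\to S$ uniformly on $D_\gamma$ and
\[
\sup_{N\ge0}|S_N(x)-S_N(y)|\le c\,\xi\,b\,F_{\beta,\eta+1/2}(\rho(x,y)),
\qquad x,y\in D_\gamma,
\]
where $c$ depends only on $\beta$, $\eta$, $\rho$ and $K_d$.
\end{lemma}

\begin{proof}
Write $F=F_{\beta,\eta}$ and let $T>0$ bound $\rho$ on $K_d\times K_d$. As
$F(t)/t^{\beta/2}$ is bounded on $(0,T]$, \eqref{rho} gives
$F(\rho(x,y))\le c_1\|x-y\|^\theta$ on $K_d\times K_d$, with $\theta=\beta H/2$.
So Proposition~\ref{Key} applies with $L=bc_1$. Since $\varphi$ is increasing,
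\[
\varphi(s)\le\varphi(bF(\rho))=bF(\rho)\sqrt{\log(\e+c_1/F(\rho))}.
\]
Finally, the ratio $\log(\e+c_1/F(t))/\log(1+1/t)$ is continuous on $(0,T]$ and
tends to $\beta$ as $t\to0$, so it is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
On $\Omega_0\cap\Omega'$, choose $\gamma^*\in(0,\min(\gamma,1))$ so that
$\rho\le1/2$ on $D_{\gamma^*}\times D_{\gamma^*}$. By Assumption~\ref{H2} and
\eqref{logs}, Lemma~\ref{Sub} applies on $D_{\gamma^*}$ with $b=2^{|\eta|}C$. It
gives the uniform convergence and, by \eqref{logs} again, the announced bound on
the increments of $S_N$. This bound passes to the limit $S$, which is therefore
in $\cH_{\rho,K_d}(x_0,\beta,\eta+1/2)$ and continuous at $x_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
We work on $\Omega_0\cap\Omega'$. As $K_d=D_r$ for large $r$, by
Lemma~\ref{Sub} it is enough to find a finite $b$ such that
\begin{equation}\label{glob}
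s(x,y)\le bF_{\beta,\eta}(\rho(x,y)),\qquad x,y\in D.
\end{equation}
Choose $\delta>0$ so that $\rho(x,y)\le1/2$ when $\|x-y\|\le\delta$. In case~1,
cover $K_d$ by finitely many open balls of centers $x_i$ and radii $\gamma_i/2$,
where $\gamma_i$ is the radius given by Assumption~\ref{H2} at $x_i$, and
require also $\delta\le\min_i\gamma_i/2$. In both cases, Assumption~\ref{H2} and
\eqref{logs} give \eqref{glob} for the pairs with $\|x-y\|\le\delta$. Since $D$
is convex and bounded, cutting segments into pieces of length at most $\delta$
and using the triangle inequality shows that $s$ is bounded on $D\times D$. On
the compact set of pairs with $\|x-y\|\ge\delta$, the function
$F_{\beta,\eta}(\rho)$ is continuous and positive. Hence \eqref{glob} holds for
all pairs once $b$ is enlarged.
\end{proof}

\subsection{Rate of uniform convergence}\label{Rate-A}

\begin{proof}[Proof of Theorem~\ref{T2}]
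For each $N\ge0$, the shifted sequence $(W_{N+n},g_{N+n})_{n\ge1}$ satisfies
Assumption~\ref{H1}. Its partial sums are $S_{N+n}-S_N$, and $r_N$ plays the
role of $s$. Let $\xi_N$ and $\Omega_N$ be the variable and the event that
Proposition~\ref{Key} attaches to it. By \eqref{tail}, for large $N$,
\[
\dP\bigl(\xi_N>4\sqrt{\log(N+2)}\bigr)\le c_0^2(N+2)^{-2}.
\]
By the Borel--Cantelli lemma, $\Xi=\sup_{N\ge0}\xi_N/\sqrt{\log(N+2)}$ is almost
surely finite.

We work on $\Omega'\cap\{\Xi<+\infty\}\cap\bigcap_N\Omega_N$ and choose
$\gamma^*$ as in the proof of Theorem~\ref{T1}. By Assumption~\ref{H3} and
\eqref{logs}, Lemma~\ref{Sub} applies on $D_{\gamma^*}$ to the $N$th shifted
series, with $b=2^{|\eta|}b(N)$. The case $N=0$ shows that $S_n\to S$ on
$D_{\gamma^*}$. Hence $S_{N+n}-S_N\to R_N$ as $n\to+\infty$, and for all
$N\ge0$ and $x,y\in D_{\gamma^*}$,
\[
|R_N(x)-R_N(y)|\le2^{|\eta|}c\,\Xi\,b(N)\sqrt{\log(N+2)}\,
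F_{\beta,\eta+1/2}(\rho(x,y)).
\]
With \eqref{logs}, this is assertion~1. Assertion~2 follows by taking $y=x_0$,
since $F_{\beta,\eta+1/2}(\rho)$ is bounded on $K_d\times K_d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
The function $\sup_{N\ge0}r_N/b(N)$ satisfies the triangle inequality and the
local bound of Assumption~\ref{H2}, with $C=1$. These are the only properties of
$s$ used to prove \eqref{glob}. So, on $\Omega'$, there is a finite $b'$ such
that $r_N\le b'\,b(N)F_{\beta,\eta}(\rho)$ on $D\times D$ for all $N$. The
previous proof then applies on $D$, with $b'$ in place of $2^{|\eta|}$.
\end{proof}

\end{document}
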